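# Phase transitions for geodesic flows by adding cutoff functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velozo constructed geometrically finite manifolds on which a Hölder potential, or the geometric potential, exhibits a phase transition. We give short proofs of both theorems, in stronger form. The potential is a series of cutoff functions, each chosen by a compactness argument. Used as a conformal factor, the same series produces the transition for the geometric potential, starting from any geometrically finite hyperbolic manifold with a cusp.

## 1. Results

Throughout, $M=\Gamma\backslash X$ is a complete, non-elementary, geometrically finite manifold with at least one cusp. Its curvature is pinched negative. As in [RV], on which [V] also relies, the derivatives of the curvature are bounded.

A *potential* is a bounded Hölder function on $T^1M$. Functions on $M$ are also regarded as functions on $T^1M$, and lifts to the universal cover keep their names. The pressure of a potential is
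$$P(G)=\sup_\mu\,\big(h(\mu)+\mu(G)\big),\qquad \mu(G)=\int G\,d\mu ,$$
where $\mu$ runs over the probability measures invariant under the geodesic flow. A maximizer is an *equilibrium state*. Put $\delta=P(0)$, and let $\delta_\infty>0$ be the largest critical exponent of a parabolic subgroup of $\Gamma$.

We say that $F$ **has a transition at $t_F$** if the following hold.

* For $t>t_F$, the potential $tF$ is strongly positive recurrent, meaning $P(tF)>\delta_\infty$, and it has a unique equilibrium state.
* For $t\le t_F$ we have $P(tF)=\delta_\infty$, and for $t<t_F$ there is no equilibrium state.
* The map $t\mapsto P(tF)$ is differentiable at every $t\neq t_F$. It is differentiable at $t_F$ if and only if $t_FF$ has no equilibrium state.

### Previous results

Phase transitions for geodesic flows were obtained by symbolic coding in [IJ] and [IRV]. Riquelme and Velozo [RV] described the pressure of positive potentials vanishing in the cusps, but their theorem does not assert that the threshold $t_F$ is finite. Velozo [V] proved two existence theorems by geometric methods.

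1. Some geometrically finite manifolds carry a non-negative potential, vanishing at infinity, with a transition at some $t_F\in[-1,0)$.
2. Some extended Schottky manifolds have a measure of maximal entropy and a phase transition for the geometric potential $F^{su}$, at a parameter in $(0,1]$.

His examples exist in every dimension $N\ge2$ and include the $k$-punctured spheres, $k\ge3$, with one cusp. The proofs adapt [DOP] and [Pe]. One first designs a potential, or a warped metric on the cusp, that makes a parabolic Poincaré series converge. One then passes to thin Schottky subgroups to make the whole series converge. The general theory was later extended in [V2] and [GST], but I know of no simpler proof of these two theorems.

### What is new

**Theorem A.** *Suppose $\delta>\delta_\infty$, as is always the case when $M$ is hyperbolic. Then there is a positive Lipschitz potential $F$, vanishing at infinity, with a transition at some $t_F\in[-1,0)$.*

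**Theorem B.** *Let $(M,g_0)$ be hyperbolic of dimension $N\geq 2$, and let $t_0>\delta/(N-1)$. There are a smooth metric $g$ and a number $s\in(0,t_0]$ with the following properties. The metric $g$ satisfies the standing assumptions, is conformal and bi-Lipschitz to $g_0$, and equals $g_0$ outside the cusps. For its geometric potential:*

* *$tF^{su}$ has a unique equilibrium state for $t<s$; in particular there is a measure of maximal entropy;*
* *$tF^{su}$ has no equilibrium state for $t>s$;*
* *$t\mapsto P(tF^{su})$ is affine on $[s,\infty)$ and differentiable away from $s$.*

These contain the two theorems of [V] (see Section 5), and they also apply in finite volume. The proofs use no Schottky structure, no covers, no coding and no convergence-type estimate.

The new step is Proposition 2. It is related in spirit to the use of semicontinuity to construct continuous freezing potentials for compact systems [He]. Here the potential comes out Lipschitz, because the cutoffs flatten as they move out.

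Velozo also states a version of his first theorem for prescribed potentials on Schottky covers. For completeness, Section 6 proves that version too. Theorems A and B do not depend on it.

## 2. Background

Let $\Omega$ be the non-wandering set, which carries all finite invariant measures. Fix a $\Gamma$-invariant family of disjoint horoballs centred at the parabolic fixed points. Let the *depth* $r:M\to[0,\infty)$ be the distance to the complement of their union. By geometric finiteness, $r$ is proper on $\Omega$ [Bo]. Let $\mathcal V$ be the space of potentials that tend to $0$ as $r\to\infty$.

We use three general theorems. All three are also quoted as background in [V].

**(F1)** [PPS, Theorems 1.1 and 1.3]. For any potential $G$ and any $o\in X$, the pressure $P(G)$ is the abscissa of convergence of
$$\sum_{\gamma\in\Gamma}\exp\int_o^{\gamma o}(G-s),$$
where the integrals are along geodesic segments. There is at most one equilibrium state. If it exists, it is the normalized Gibbs measure, whose support is $\Omega$.

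**(F2)** [RV, Theorem 1.1]. If invariant probability measures $\mu_n$ converge vaguely to a measure $\mu$ of mass $|\mu|$, then
$$\limsup_n h(\mu_n)\le|\mu|\,h(\mu/|\mu|)+(1-|\mu|)\,\delta_\infty .$$
The first term on the right is read as $0$ if $\mu=0$.

**(F3)** [DOP, Proposition 2]. If the maximal parabolic subgroups are of divergence type, then $\delta>\delta_\infty$. This applies to hyperbolic manifolds, where a parabolic group of rank $k$ has exponent $k/2$ and is of divergence type.

For $G\in\mathcal V$ and an invariant measure $\mu$ of mass at most $1$, put
$$p(G)=P(G)-\delta_\infty,\qquad \Phi_G(\mu)=|\mu|\big(h(\mu/|\mu|)-\delta_\infty\big)+\mu(G),\qquad \Phi_G(0)=0 .$$
Thus $p(G)$ is the supremum of $\Phi_G$ over probability measures, and
$$\Phi_G(\mu)\le|\mu|\,p(G).\tag{1}$$

Every sequence of invariant probability measures has a subsequence converging vaguely to an invariant measure $\mu$ of mass at most $1$. Each $G\in\mathcal V$ vanishes at infinity on $\Omega$. So along this subsequence, by (F2),
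$$\mu_n(G)\to\mu(G)\quad\text{and}\quad\limsup_n\Phi_G(\mu_n)\le\Phi_G(\mu)\qquad(G\in\mathcal V).\tag{2}$$

Finally,
$$p(G)\ge0\qquad(G\in\mathcal V).\tag{3}$$
Indeed, take a parabolic subgroup $\Pi$ of exponent $\delta_\infty$, and take $o$ in a $\Pi$-invariant horoball on which $|G|\le\varepsilon$. Horoballs are convex, so the terms $\gamma\in\Pi$ in (F1) give $P(G)\ge\delta_\infty-\varepsilon$.

## 3. Proof of Theorem A

Fix a smooth non-increasing function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\rho$ be either the distance to a fixed point of $M$ or the depth $r$. The functions $\chi_n=\chi(\rho/n)$ belong to $\mathcal V$, are uniformly Lipschitz, and increase pointwise to $1$.

**Lemma 1.** *If $G\in\mathcal V$ and $c\ge p(G)$, then $p(G-c\chi_n)\to0$.*

*Proof.* By (3), $c\ge0$ and the numbers $p(G-c\chi_n)$ decrease to a limit $L\ge0$. Choose invariant probability measures with $\Phi_{G-c\chi_n}(\mu_n)\ge L-1/n$, and let $\mu$ be a vague limit point.

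For $n\ge k$ we also have $\Phi_{G-c\chi_k}(\mu_n)\ge L-1/n$. So (2) gives $\Phi_G(\mu)-c\,\mu(\chi_k)\ge L$ for every $k$. Letting $k\to\infty$ and using (1),
$$L\le\Phi_G(\mu)-c|\mu|\le|\mu|\,(p(G)-c)\le0.\qquad\blacksquare$$

**Proposition 2.** *Let $c_0,c_1,\dots$ be positive and summable, with $c_0\ge p(0)$. There are integers $n_j$, with $n_0$ as large as we wish and $n_{j+1}\ge2n_j$, such that*
$$F=\sum_{j\ge0}c_j\chi_{n_j}\quad\text{satisfies}\quad p(-F)=0 .$$
*The function $F$ is positive, bounded and Lipschitz, and it tends to $0$ as $\rho\to\infty$.*

*Proof.* Put $F_k=\sum_{j<k}c_j\chi_{n_j}$, so that $p(-F_0)=p(0)\le c_0$. If $p(-F_k)\le c_k$, Lemma 1 shows that $p(-F_{k+1})\le c_{k+1}$ for every sufficiently large $n_k$. This defines the sequence.

The last sentence of the proposition follows from $\sum c_j<\infty$. In particular $F\in\mathcal V$, and
$$0\le p(-F)\le p(-F_k)\le c_k\longrightarrow0.\qquad\blacksquare$$

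The rest is the standard tangent-line argument for a convex function.

**Lemma 3.** *Let $F\in\mathcal V$ satisfy $p(-F)=0<p(0)$. Suppose that $\mu(F)\ge0$ for every invariant probability measure $\mu$, with strict inequality when the support of $\mu$ is $\Omega$. Then $F$ has a transition at some $t_F\in[-1,0)$.*

*Proof.* The function $\varphi(t)=p(tF)$ is finite, convex, non-decreasing and non-negative. Its zero set is therefore $(-\infty,t_F]$ for some $t_F\in[-1,0)$.

Each invariant measure $\mu$ of mass at most $1$ defines a line $\ell_\mu(t)=\Phi_{tF}(\mu)$ of slope $\mu(F)$. By (1),
$$\ell_\mu\le|\mu|\,\varphi\le\varphi .$$
Say that $\mu$ *touches at $t$* if $\ell_\mu(t)=\varphi(t)$. An equilibrium state of $tF$ touches at $t$. Conversely, if $\mu$ touches at $t$, then either $\mu=0$ or $\mu/|\mu|$ is an equilibrium state; and $|\mu|=1$ if $\varphi(t)>0$.

We claim that each one-sided derivative of $\varphi$ at $t$ equals $\mu(F)$ for some $\mu$ touching at $t$. Let $t_n\to t$ from the chosen side. Pick invariant probability measures with $\ell_{\mu_n}(t_n)\ge\varphi(t_n)-(t_n-t)^2$, and pass to a subsequence with a vague limit $\mu$. Since $\ell_{\mu_n}(t)\to\varphi(t)$, (2) shows that $\mu$ touches at $t$. Hence
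$$(t_n-t)\,\mu(F)\le\varphi(t_n)-\varphi(t)\le(t_n-t)\,\mu_n(F)+(t_n-t)^2 .$$
As $\mu_n(F)\to\mu(F)$, the claim follows.

If $t>t_F$, every touching measure is an equilibrium state. So one exists, it is unique by (F1), and the two one-sided derivatives agree.

If $t\le t_F$, the left derivative is $0$. When $tF$ has no equilibrium state, only the zero measure touches, so the right derivative is also $0$. When $tF$ has an equilibrium state $\nu$, the right derivative is at least $\nu(F)$, which is positive by (F1). In that case $\varphi$ has a corner at $t$, and necessarily $t=t_F$. $\blacksquare$

*Proof of Theorem A.* Apply Proposition 2 with $\rho$ the distance to a point and $c_j=2^{-j}(\delta-\delta_\infty)$. Then apply Lemma 3. $\blacksquare$

## 4. Proof of Theorem B

In this section $\delta$, $\delta_\infty$, $P$, the distance $d_0$ and the length element $ds_0$ refer to $g_0$. Quantities for the new metric carry the letter $g$.

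Put $m=N-1$ and $\tau=mt_0>\delta$. Fix constants
$$\delta-\delta_\infty<A<b<b'<\tau-\delta_\infty,\qquad \alpha=A/b<1,\qquad\beta=b'/b>1 .$$
A parameter $\eta>0$ will be taken small in terms of these constants.

### Step 1. The metric

Apply Proposition 2 with $\rho=r$ and $c_j=(\delta-\delta_\infty)q^j$, where $q\in(0,1)$ is chosen so that $\sum c_j=A$. We obtain a smooth function $F$ of the depth, with $0<F\le A$, with $F=A$ on $\{r\le n_0\}$, and with
$$P(-F)=\delta_\infty .\tag{4}$$

The function $F$ varies only on the layers $n_j<r<2n_j$. On such a layer only the term $c_j\chi_{n_j}$ varies, and $F\ge c_{j+1}=qc_j$. In a horoball, $|dr|=1$ and $\nabla^2r=dr^2-g_0$. So every covariant derivative of $F$ is bounded, and taking $n_0$ large gives
$$|dF|\le\eta F,\qquad|\nabla^2F|\le\eta F .\tag{5}$$

Define
$$f=F/b\in(0,\alpha],\qquad g=(1-f)^2g_0 .$$
At the end we will rescale $g$ by a constant.

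Let $u=\log(1-f)$. The $g$-curvature of a plane with $g_0$-orthonormal basis $e_1,e_2$ is given by
$$(1-f)^2K_g=-1-|du|^2+\sum_{i=1}^2\big(du(e_i)^2-\nabla^2u(e_i,e_i)\big).$$
By (5), the right side is $-1+O(\eta f)$. Thus there is a constant $C$, independent of small $\eta$, such that
$$\kappa:=\frac{1-C\eta f}{1-f}\ \le\ \sqrt{-K_g}\ \le\ \frac{1+C\eta f}{1-f}.\tag{6}$$
Take $C\eta<1$, so that $\kappa>1$. The curvature of $g$ is then pinched negative, has bounded derivatives, and tends to $-1$ as $r\to\infty$.

Since $g$ and $g_0$ are bi-Lipschitz, the two boundary actions of $\Gamma$ are conjugate. Hence $(M,g)$ is geometrically finite with the same parabolic subgroups. In each of our horoballs,
$$g=(1-f(r))^2(dr^2+e^{-2r}dx^2).$$
The vertical rays are geodesics, and those starting on one level of $r$ converge to each other. So the same horoballs serve for $g$, and the condition defining $\mathcal V$ is unchanged. Finally, $g\le g_0$ gives
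$$\delta(g)\ge\delta,\qquad\delta_\infty(g)\ge\delta_\infty .\tag{7}$$

### Step 2. The geometric potential

Let $U(v)$ be the shape operator of the unstable $g$-horosphere of $v$. It is symmetric and solves the Riccati equation
$$U'+U^2+R=0,\qquad R=R(\cdot,v)v\le-\kappa^2I,$$
where the prime is the derivative along the flow. By Riccati comparison,
$$I\le U(v)\le k\coth(kT)\,I$$
whenever $K_g\ge-k^2$ along the preceding $T$ units of the geodesic. So $U$ is bounded. As $r\to\infty$ we may let $T\to\infty$ and $k\to1$, which gives $U\to I$ and $U'\to0$.

The geometric potential, computed with the Sasaki metric, is
$$F^{su}=-\operatorname{tr}U-\tfrac12\big(\log\det(I+U^2)\big)' .$$
The last term integrates to zero against every invariant probability measure, so the convention $F^{su}=-\operatorname{tr}U$ gives the same pressures and equilibrium states. In pinched negative curvature with bounded derivatives, $F^{su}$ is Hölder [PPS, Theorem 7.2]. Therefore
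$$Q:=-F^{su}-m\in\mathcal V .$$

The value $Q(v)$ depends on the whole past of $v$, so we bound $Q$ in the mean, following Osserman and Sarnak [OS]. Apply $\kappa^2/x\ge2\kappa-x$ to the eigenvalues of $U$ to get
$$(\log\det U)'=-\operatorname{tr}U-\operatorname{tr}(U^{-1}R)\ge-\operatorname{tr}U+\kappa^2\operatorname{tr}U^{-1}\ge2m\kappa-2\operatorname{tr}U .$$
Integrating against any invariant probability measure $\mu$ of the $g$-geodesic flow gives
$$\mu(Q)\ge m\,\mu(\kappa-1)>0 .\tag{8}$$

### Step 3. Comparison with the hyperbolic metric

By the definition of $\kappa$, for small $\eta$,
$$\big(\delta_\infty+\tau(\kappa-1)\big)\,ds_g=\big(\delta_\infty+(\tau-\delta_\infty-\tau C\eta)f\big)\,ds_0\ \ge\ (\delta_\infty+\beta F)\,ds_0 .\tag{9}$$

Next we claim that, for small $\eta$, every path $c$ in $\mathbb H^N$ satisfies
$$\int_c(\delta_\infty+\beta F)\,ds_0\ \ge\ \int_\sigma(\delta_\infty+F)\,ds_0 ,\tag{10}$$
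where $\sigma$ is the hyperbolic segment with the same endpoints.

Project $c$ orthogonally onto the line containing $\sigma$. The image covers $\sigma$. If $z$ is at distance $l$ from its projection $z'$, the projection divides lengths at $z$ by at least $\cosh l$. So it suffices to show
$$(\delta_\infty+\beta F(z))\cosh l\ \ge\ \delta_\infty+F(z') .$$
Fix $l_0$ with $\delta_\infty\cosh l_0\ge\delta_\infty+A$. The inequality is clear for $l\ge l_0$. For $l\le l_0$, (5) gives $F(z')\le e^{\eta l_0}F(z)\le\beta F(z)$ once $\eta$ is small. This proves (10).

Apply (9) and (10) to the $g$-geodesic segments $[o,\gamma o]_g$, and use $ds_g\ge(1-\alpha)\,ds_0$. For every $\varepsilon>0$,
$$\sum_{\gamma\in\Gamma}\exp\Big(-\!\int_{[o,\gamma o]_g}\!\!\big(\delta_\infty+\varepsilon+\tau(\kappa-1)\big)\,ds_g\Big)\le\sum_{\gamma\in\Gamma}\exp\Big(-\!\int_{[o,\gamma o]_{g_0}}\!\!\big(\delta_\infty+(1-\alpha)\varepsilon+F\big)\,ds_0\Big).$$
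The right side is finite by (4) and (F1). By (F1) for $g$, we conclude that $P_g(-\tau(\kappa-1))\le\delta_\infty$.

### Step 4. Conclusion

Using (7), (3), (8) and Step 3, in that order,
$$\delta_\infty\le\delta_\infty(g)\le P_g(-t_0Q)\le P_g(-\tau(\kappa-1))\le\delta_\infty .\tag{11}$$
So equality holds throughout. Also $\delta(g)\ge\delta>\delta_\infty=\delta_\infty(g)$.

By (8), Lemma 3 now applies to $t_0Q$ on $(M,g)$. It gives a transition at some $t_*\in[-1,0)$. Since $tF^{su}=-tQ-tm$, the three conclusions of Theorem B hold with $s=-t_0t_*\in(0,t_0]$.

Finally replace $g$ by $(1-\alpha)^{-2}g$, which equals $g_0$ on $\{r\le n_0\}$. This constant change of time multiplies both $h(\mu)$ and $\mu(F^{su})$ by $1-\alpha$, so the conclusions persist with the same $s$. $\blacksquare$

## 5. Punctured spheres and extended Schottky manifolds

An *extended Schottky group* is generated by hyperbolic and parabolic isometries that play ping-pong on the boundary, where each parabolic generator generates a group of divergence type.

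Let $k\ge3$. In the upper half-plane, take $2(k-2)$ disjoint closed half-discs centred on the real axis and contained in $|\operatorname{Re}z|<1/2$. Pair the first with the second, the third with the fourth, and so on, by hyperbolic isometries. Together with $z\mapsto z+1$, these generate an extended Schottky group $\Gamma$. The quotient is a $k$-punctured sphere with exactly one cusp.

The Poincaré extension of $\Gamma$ is an extended Schottky group on $\mathbb H^N$ for every $N\ge2$, with the same critical exponents. Theorem A applies to these hyperbolic manifolds and gives **Theorem 1 of [V]**.

A finitely generated Fuchsian group of the second kind has $\delta<1$ [Be]. So we may take $t_0<1$ in Theorem B, and then $s\in(0,1)$. In particular, $F^{su}$ itself has no equilibrium state.

It remains to check that $\Gamma$ is still extended Schottky for $g$. The ping-pong conditions depend only on the boundary action, so they persist. Before the final rescaling, the parabolic subgroup has $g$-exponent $\delta_\infty(g)=1/2$ by (11). Its Poincaré series diverges at $1/2$ because $d_g\le d_0$, and rescaling preserves divergence type. This gives **Theorem 2 of [V]**, with a metric that is hyperbolic outside the cusp.

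## 6. Prescribed potentials on Schottky covers

Here is the refined form of Theorem 1 of [V], without its hypothesis that $F$ integrates to zero along a closed geodesic. It follows from Lemma 3 and the ping-pong estimate of [DOP], which is also the idea used in [V].

Let $\Pi$ be a discrete torsion-free parabolic group of divergence type, and let $a$ be a hyperbolic isometry. Assume that $\Pi$ and $\langle a\rangle$ are in Schottky position. This means that there are disjoint closed sets $D_\Pi,D_a\subset\partial X$ such that each non-trivial element of either group maps the complement of that group's set into the set. The groups $\Gamma_n=\Pi*\langle a^n\rangle$ are geometrically finite with one cusp, and $\delta_\infty$ is the exponent of $\Pi$.

**Proposition 4.** *Let $F\in\mathcal V$ be a non-negative potential on $\Gamma_1\backslash X$ that is positive near the cusp. Put $w(\gamma)=\int_o^{\gamma o}(F+\delta_\infty)$, and assume $\sum_{\gamma\in\Pi}e^{-w(\gamma)}<\infty$. Then for all large $n$, the lift $F_n$ of $F$ to $\Gamma_n\backslash X$ has a transition at some point of $[-1,0)$.*

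*Proof.* We have $F_n\in\mathcal V$, and $F_n$ is not identically zero on the non-wandering set. By (F3), (F1), (3) and Lemma 3, it suffices to show that $\sum_{\gamma\in\Gamma_n}e^{-w(\gamma)}<\infty$.

Let $O_\Pi$ and $O_a$ be the sets of points $\gamma o$, $\gamma\in\Gamma_1$, whose reduced word begins in $\Pi$ and in $\langle a\rangle$ respectively. A word beginning in $\Pi$ maps the non-empty open set $\partial X\setminus(D_\Pi\cup D_a)$ into $D_\Pi$. If $\gamma_jo\to\xi\in\partial X$, then along a subsequence $\gamma_j\zeta\to\xi$ for all $\zeta\in\partial X$ with at most one exception. Hence $O_\Pi$ accumulates only in $D_\Pi$, and likewise $O_a$ accumulates only in $D_a$. It follows that all segments joining $O_\Pi$ to $O_a$ pass within a fixed distance of $o$.

Moving the endpoints of a segment by a bounded distance changes the integral of a bounded Hölder function by a bounded amount [PPS, Lemma 3.2]. Apply this to $[\gamma_1^{-1}o,\gamma_2\cdots\gamma_jo]$, split at a point near $o$. We get a constant $C$ such that every reduced word satisfies
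$$w(\gamma_1\gamma_2\cdots\gamma_j)\ge w(\gamma_1)+w(\gamma_2\cdots\gamma_j)-C .$$

Put $S=e^C\sum_{\gamma\in\Pi\setminus\{1\}}e^{-w(\gamma)}$ and $T_n=e^C\sum_{j\ne0}e^{-w(a^{nj})}$. Then $S<\infty$ by hypothesis. If $l>0$ is the translation length of $a$, then $w(a^{nj})\ge\delta_\infty n|j|\,l$, so $T_n\to0$. Summing over reduced words,
$$\sum_{\gamma\in\Gamma_n}e^{-w(\gamma)}\le(1+S)(1+T_n)\sum_{j\ge0}(ST_n)^j ,$$
which is finite for large $n$. $\blacksquare$
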